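\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\whG}{\widehat{G}}
\newcommand{\whH}{\widehat{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\hgt}{{\rm ht}}

\begin{document}

\title{Ordinal invariants and rigidity for wild Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cantor action is a minimal equicontinuous action of a countable group on a Cantor space. Hurder and Lukina showed that, for finitely generated groups, continuous orbit equivalence respects the division of these actions into stable and wild ones. We refine this division to a hierarchy of length $\omega_1$ which is respected as well. The position of an action in the hierarchy, its depth, is defined from the stabilizer limit group. The depth is zero exactly for the stable actions, and is $\infty$ exactly when the closure of the action has a non-Hausdorff element. Every countable ordinal is the depth of an action of the free group of rank two.

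We also show that two Cantor actions of finitely generated groups are continuously orbit equivalent if and only if they are return equivalent on adapted sets of equal index, with no assumption of freeness, stability or quasi-analyticity. Finally, we solve two problems of Hurder and Lukina, by characterizing the existence of non-Hausdorff elements through a chain condition, and by determining the discriminant groups of wild actions of flat type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper studies how much of the structure of a non-free Cantor action is determined by its continuous orbit equivalence class. Our main result is the construction of an ordinal-valued invariant of this class, which measures how wild the action is.

Throughout, $G$ is a countable group, $\fX$ is a Cantor space, and a \emph{Cantor action} $(\fX,G,\Phi)$ is a minimal equicontinuous action $\Phi \colon G \to \Homeo(\fX)$. The closure $\fG = \fG(\Phi)$ of $\Phi(G)$ in the uniform topology is a profinite group which is transitive on $\fX$. The isotropy group $\cD \subset \fG$ of a point $x$ is the \emph{discriminant group}. We write $F_n$ for the free group of rank $n$.

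In \cite{HL2021}, Hurder and Lukina considered the increasing chain of subgroups $K_\ell \subset \cD$ which fix pointwise the members $U_\ell$ of a neighborhood basis at $x$. Its union is the \emph{stabilizer limit group} $\Upsilon_s(\Phi)$. The action is \emph{stable} if the chain is eventually constant, and \emph{wild} if it is not. Among the wild actions they singled out those of \emph{finite type}, those of \emph{flat type}, and the \emph{dynamically wild} ones. These notions are recalled in Section~\ref{sec-model}.

Theorem~1.4 of \cite{HL2021} says that a Cantor action of a finitely generated group is stable if it is continuously orbit equivalent to a stable action. That result does not distinguish one wild action from another. Nor do the three subclasses just named, since none of them is closed under continuous orbit equivalence (Proposition~\ref{prop-sharp}). In Section~\ref{sec-depth} we define the \emph{depth} $\delta(\Phi)$, in terms of the height of the chain $\{K_\ell\}$ among the finite intersections of conjugates of its members. It is a countable ordinal or the symbol $\infty$, which is taken to exceed every ordinal.

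\begin{thm}\label{thm-main}
Let $(\fX,G,\Phi)$ and $(\fX',G',\Psi)$ be Cantor actions.
\begin{enumerate}
\item If the actions are continuously orbit equivalent and $G$ is finitely generated, then $\delta(\Phi) \leq \delta(\Psi)$. If $G'$ is also finitely generated, then $\delta(\Phi) = \delta(\Psi)$.
\item $\delta(\Phi) = 0$ if and only if $\Phi$ is stable. A wild action of finite type or of flat type has depth $1$.
\item $\delta(\Phi) = \infty$ if and only if $\fG(\Phi)$ contains a non-Hausdorff element.
\item Every countable ordinal, and also $\infty$, is the depth of a Cantor action of $F_2$.
\end{enumerate}
\end{thm}

Theorem~1.4 of \cite{HL2021} is the case $\delta(\Psi) = 0$ of (1). Parts (2) and (3) contain \cite[Theorem~1.7]{HL2021}, according to which an action with a non-Hausdorff element is dynamically wild and not of finite type. By (4), there are uncountably many levels at which the conclusion of that theorem holds and its hypothesis fails.

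Section~\ref{sec-rigidity} concerns rigidity. Cortez and Medynets \cite{CM2016} classified the free Cantor actions of finitely generated groups up to continuous orbit equivalence, and Li \cite{Li2018} proved rigidity theorems for topologically free actions. Hurder and Lukina showed that continuous orbit equivalence implies return equivalence when the actions are stable \cite{HL2020,HL2021}, and later when one of them is locally quasi-analytic \cite[Theorem~4.1]{HL2022}. The last is the most general result of this kind that we know, and it excludes, for instance, the boundary actions of all weakly branch groups. We remove the regularity hypothesis.

\begin{thm}\label{thm-rigidity}
Let $G$ and $G'$ be finitely generated. Cantor actions $(\fX,G,\Phi)$ and $(\fX',G',\Psi)$ are continuously orbit equivalent if and only if there is a return equivalence between adapted sets $U \subset \fX$ and $U' \subset \fX'$ with $[G:G_U] = [G':G'_{U'}]$. Moreover, every continuous orbit equivalence restricts to such a return equivalence on each sufficiently small adapted set.
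\end{thm}

Problem~1.9 of \cite{HL2021} asks for conditions on the pair $(\fG,\cD)$ which guarantee a non-Hausdorff element. Such elements were found by Lukina in particular families of groups \cite{Lukina2021,Lukina2024}, and obstructions to their existence are given in \cite{HL2021,Lukina2024}. In Section~\ref{sec-hausdorff} we obtain a condition which is necessary and sufficient. Let $\cK(\Phi)$ be the family of all intersections of finitely many (and at least one) $\fG$-conjugates of the groups $K_\ell$.

\begin{thm}\label{thm-chain}
The closure of a Cantor action $(\fX,G,\Phi)$ contains a non-Hausdorff element if and only if $\cK(\Phi)$ contains an infinite strictly descending chain.
\end{thm}

This criterion quantifies over infinite chains, and the next result shows that no Borel condition can replace it. A strictly descending chain $\{G_\ell\}$ of finite index subgroups of $F_2$ defines a Cantor action on $\varprojlim F_2/G_\ell$. These chains form a Polish space, being a closed subset of a countable product of countable discrete sets.

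\begin{thm}\label{thm-borel}
The set of group chains in $F_2$ for which the closure of the associated action contains a non-Hausdorff element is not a Borel set.
\end{thm}

Theorems~\ref{thm-main}(4) and \ref{thm-borel} are proved in Section~\ref{sec-forests}. In Section~\ref{sec-flat} we answer Problem~1.10 of \cite{HL2021}, which asks how flat type restricts the discriminant group.

\begin{thm}\label{thm-flat}
A second countable profinite group is the discriminant group of a wild Cantor action of flat type if and only if its center contains an infinite strictly ascending chain of closed subgroups. The acting group can then be taken to be $F_3$.
\end{thm}

The examples in Section~\ref{sec-forests} involve infinitely many primes, which leaves the following question.

\begin{prob}
Which depths occur for Cantor actions of finitely generated groups whose closure is a pro-$p$ group?
\end{prob}

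\section{The profinite model}\label{sec-model}

In this section we fix notation, and describe the family $\cK(\Phi)$ in terms of fixed sets.

\subsection{Adapted sets and limit groups}\label{subsec-adapted}

The facts in this subsection can be found in \cite[Sections~2--4]{HL2021}. Let $(\fX,G,\Phi)$ be a Cantor action. A non-empty clopen set $U$ is \emph{adapted} if each of its translates is equal to $U$ or disjoint from $U$. The translates under $G$ and under $\fG$ are the same. They partition $\fX$ into $[G:G_U]$ sets, where $G_U$ is the stabilizer of $U$ in $G$, and we call this number the \emph{index} of $U$. The \emph{holonomy group} $H_U = \{\Phi(g)|U \mid g \in G_U\}$ defines a Cantor action on $U$, with closure
\begin{equation}\label{eq-holonomy}
\whH_U = \{ g|U \mid g \in \fG, \ gU = U \} \ .
\end{equation}
A \emph{return equivalence} between two Cantor actions is a homeomorphism $\varphi \colon U \to U'$ of adapted sets which conjugates $H_U$ onto the holonomy group $H'_{U'}$ of the second action.

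Each $x \in \fX$ has an \emph{adapted neighborhood basis} $\fX = U_0 \supsetneq U_1 \supsetneq \cdots$, consisting of adapted sets with intersection $\{x\}$. Every non-empty clopen set is a finite union of translates of some $U_\ell$. Let $\whG_\ell$ be the stabilizer of $U_\ell$ in $\fG$. For $A \subset \fX$ and $\Sigma \subset \fG$ set
$$K(A) = \{ g \in \fG \mid g|A = id \} \ , \qquad \Fix(\Sigma) = \{ y \in \fX \mid gy = y \text{ for all } g \in \Sigma\} \ .$$
Put $K_\ell = K(U_\ell)$, and let $Z_\ell \subset K_\ell$ be the group of elements of $\cD$ which centralize $\whG_\ell$. The stabilizer and centralizer limit groups are represented by
$$\Upsilon_s(\Phi) = \bigcup_{\ell \geq 0} K_\ell \ , \qquad \Upsilon_c(\Phi) = \bigcup_{\ell \geq 0} Z_\ell \ .$$
Since $\cD \subset \whG_\ell$, the group $\Upsilon_c(\Phi)$ is central in $\cD$. A wild action has \emph{finite type} if all $K_\ell$ are finite, has \emph{flat type} if $\Upsilon_c(\Phi) = \Upsilon_s(\Phi)$, and is \emph{dynamically wild} if it does not have flat type. An action is \emph{algebraically stable} if the chain $\{Z_\ell\}$ is eventually constant.

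\subsection{Clopen fixed sets}

The setwise stabilizer of a clopen set is open in $\fG$. An open subgroup of $\fG$ has finitely many orbits in $\fX$. These are compact, and therefore clopen. Thus an open subgroup has only finitely many invariant subsets, and all of them are clopen.

\begin{defn}
For an adapted set $U$, let $\cF(U) = \cF_\Phi(U)$ be the family of non-empty clopen sets of the form $U \cap \Fix(\Sigma)$ with $\Sigma \subset \fG$, ordered by inclusion.
\end{defn}

The largest member of $\cF(U)$ is $U$. An element with a fixed point in $U$ preserves $U$. So by \eqref{eq-holonomy}, $\cF(U)$ is also the family of non-empty clopen fixed sets of subsets of $\whH_U$, and it depends only on $H_U$. For a non-empty clopen set $A \subset U$, define
$$c_U(A) = U \cap \Fix(K(A)) \ .$$

\begin{lemma}\label{lem-galois}
The set $c_U(A)$ is the smallest member of $\cF(U)$ containing $A$. The maps $K$ and $\Fix$ are mutually inverse, inclusion reversing bijections between $\cF(\fX)$ and $\cK(\Phi)$.
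\end{lemma}
\proof
The setwise stabilizer of $A$ is open and normalizes $K(A)$, so it preserves $\Fix(K(A))$. Hence $c_U(A)$ is clopen, and it contains $A$. If $A \subset U \cap \Fix(\Sigma)$, then $\Sigma \subset K(A)$, and so $c_U(A) \subset U \cap \Fix(\Sigma)$. This proves the first claim, and shows that $\Fix(K(B)) = B$ for $B \in \cF(\fX)$.

The members of $\cK(\Phi)$ are exactly the groups $K(A)$ with $A$ non-empty and clopen. As $K(A) = K(c_{\fX}(A))$, the second claim follows.
\endproof

We will use twice the following standard consequence of the Baire Category Theorem.

\begin{lemma}\label{lem-baire}
If a compact group is the union of an increasing sequence of closed subgroups, then it equals one of them.
\end{lemma}
\proof
One of the subgroups has non-empty interior, and hence finite index. Only finitely many subgroups contain it, so the sequence is eventually constant.
\endproof

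\section{The depth of the stabilizer limit group}\label{sec-depth}

In this section we define the depth and prove Theorem~\ref{thm-main}(2). We use the usual rank function of a well-founded relation; see \cite[Appendix~B]{Kechris1995}.

\subsection{Heights}

Let $U$ be adapted. If $\cF(U)$ has an infinite strictly ascending chain, set $\lambda(U) = \infty$. Otherwise define, by recursion on $A \in \cF(U) \cup \{\emptyset\}$,
$$\hgt_U(A) = \sup \{ \hgt_U(B) + 1 \mid B \in \cF(U), \ B \supsetneq A \} \ , \qquad \lambda(U) = \hgt_U(\emptyset) \ .$$
Thus $\hgt_U(U) = 0$ and $\lambda(U) \geq 1$. These ordinals are countable, as $\fX$ has countably many clopen subsets. Translates of $U$ have the same value of $\lambda$. By induction, a strictly increasing map from one such family to another does not decrease heights.

Lemma~\ref{lem-galois}, applied to the holonomy action on $U_k$, gives the algebraic meaning of $\lambda(U_k)$. It is the rank, with respect to inclusion, of the family of finite intersections of conjugates of the groups $K_\ell/K_k$ in $\whG_k/K_k$, where $\ell \geq k$.

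\begin{lemma}\label{lem-heights}
Let $V \subset U$ be adapted sets.
\begin{enumerate}
\item $\lambda(V) \leq \lambda(U)$.
\item $\lambda(V) = \infty$ if and only if $\lambda(\fX) = \infty$.
\item If $\lambda(\fX) \neq \infty$ and $V \subset A \in \cF(U)$, then $\lambda(U) \geq \hgt_U(A) + \lambda(V)$.
\end{enumerate}
\end{lemma}
\proof
For $B \in \cF(V)$ we have $V \cap c_U(B) = c_V(B) = B$. So the increasing map $c_U \colon \cF(V) \to \cF(U)$ is injective, which gives (1).

Let $\{A_n\}$ be an infinite strictly ascending chain in $\cF(\fX)$. For one of the finitely many translates $V'$ of $V$, the sets $A_n \cap V'$ take infinitely many values. The non-empty ones lie in $\cF(V')$, so $\lambda(V) = \lambda(V') = \infty$. Together with (1) this proves (2).

For (3), put $\beta = \hgt_U(A)$ and $c_U(\emptyset) = \emptyset$. We show by induction on $\hgt_V(B)$ that
$$\hgt_U(c_U(B)) \geq \beta + \hgt_V(B) \quad \text{for all } B \in \cF(V) \cup \{\emptyset\} \ .$$
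For $B = V$ this holds because $c_U(V) \subset A$. For $B \neq V$, let $B'$ range over the non-empty set of members of $\cF(V)$ which properly contain $B$. Then
$$\hgt_U(c_U(B)) \geq \sup_{B'} \big(\hgt_U(c_U(B')) + 1\big) \geq \sup_{B'} \big(\beta + \hgt_V(B') + 1\big) = \beta + \hgt_V(B) \ .$$
The case $B = \emptyset$ is the assertion.
\endproof

\begin{prop}\label{prop-power}
Let $\lambda$ be the least value of $\lambda(U)$ over all adapted sets $U$. For any adapted neighborhood basis, $\lambda(U_\ell) = \lambda$ for all large $\ell$. If $\lambda \neq \infty$, then $\lambda = \omega^\delta$ for a unique countable ordinal $\delta$.
\end{prop}
\proof
Choose $U$ with $\lambda(U) = \lambda$. For large $\ell$ it contains a translate of $U_\ell$, so the first claim follows from Lemma~\ref{lem-heights}(1).

Suppose that $\lambda \neq \infty$ and let $\beta < \lambda$. There is $A \in \cF(U)$ with $\hgt_U(A) \geq \beta$, and there is an adapted set $V \subset A$. Then $\lambda(V) = \lambda$, and Lemma~\ref{lem-heights}(3) gives $\lambda \geq \beta + \lambda$. The non-zero ordinals such that $\beta + \lambda = \lambda$ for all $\beta < \lambda$ are exactly the powers of $\omega$.
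\endproof

\begin{defn}
The \emph{depth} $\delta(\Phi)$ is the ordinal $\delta$ of Proposition~\ref{prop-power} if $\lambda \neq \infty$, and is $\infty$ otherwise.
\end{defn}

\begin{remark}\label{rmk-return}
{\rm
A subset of an adapted set $U$ is adapted for $\Phi$ if and only if it is adapted for $H_U$, and it has the same holonomy group for both actions. So the depth is an invariant of return equivalence. Homeomorphic weak solenoids have return equivalent monodromy actions (see \cite{CHL2019} and \cite[Section~2]{HL2026}), and hence the depth is also a homeomorphism invariant of weak solenoids. The fundamental group of a closed surface of genus two maps onto $F_2$, so by Theorem~\ref{thm-main}(4) every value occurs over this surface.
}
\end{remark}

\subsection{Actions of small depth}

The next result contains Theorem~\ref{thm-main}(2).

\begin{prop}\label{prop-small}
A Cantor action is stable if and only if $\delta(\Phi) = 0$. If each element of $\Upsilon_s(\Phi)$ has open centralizer in $\fG$, then $\delta(\Phi) \leq 1$. This hypothesis holds for actions of finite type and for actions of flat type.
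\end{prop}
\proof
We have $\delta(\Phi) = 0$ if and only if $\cF(U_k) = \{U_k\}$ for some $k$. In that case $c_{U_k}(U_\ell) = U_k$ for $\ell \geq k$, so $K_\ell = K_k$. Conversely, suppose that $K_\ell = K_k$ for all $\ell \geq k$, and let $A \in \cF(U_k)$. Then $A \supset gU_\ell$ for some $\ell \geq k$ and $g \in \whG_k$. Hence $K(A) \subset g K_k g^{-1} = K_k$, and $A = c_{U_k}(A) = U_k$.

Now assume the hypothesis on centralizers, and let $N_1 \supset N_2 \supset \cdots$ be open subgroups which form a basis at the identity of $\fG$. The group $K_\ell$ is the increasing union of its intersections with the centralizers of the $N_i$. By Lemma~\ref{lem-baire}, some $N_i$ centralizes $K_\ell$. If $B \in \cF(\fX)$ contains $U_\ell$, then $K(B) \subset K_\ell$, so $B = \Fix(K(B))$ is $N_i$-invariant. There are thus finitely many such $B$. Every member of $\cF(\fX)$ contains a translate of some $U_\ell$, and therefore lies in only finitely many other members. So $\lambda(\fX) \leq \omega$ and $\delta(\Phi) \leq 1$.

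For flat type the hypothesis holds by the definition of $Z_\ell$. For finite type it holds because the open group $\whG_\ell$ normalizes the finite group $K_\ell$.
\endproof

\section{Orbit equivalence and rigidity}\label{sec-rigidity}

In this section we prove Theorems~\ref{thm-main}(1) and \ref{thm-rigidity}, and then show that they cannot be extended in certain directions.

\subsection{Continuous orbit equivalence}

The \emph{topological full group} $[[\Phi]]$ consists of the homeomorphisms of $\fX$ which agree, near each point, with some element of $\Phi(G)$. A \emph{continuous orbit equivalence} from $(\fX,G,\Phi)$ to $(\fX',G',\Psi)$ is a homeomorphism $h \colon \fX \to \fX'$ such that
$$h \, \Phi(G) \, h^{-1} \subset [[\Psi]] \qquad \text{and} \qquad h^{-1} \, \Psi(G') \, h \subset [[\Phi]] \ .$$
This is a restatement of \cite[Definition~6.1]{HL2021}.

The induction on word length in the next proof comes from \cite[Theorem~3.3]{CM2016}, and was used in \cite[Proposition~3.1]{HL2022} to obtain equicontinuity. The earlier proofs of return equivalence need a regularity hypothesis in order to make the element $g'$ below locally unique, so that it defines a cocycle. We compare the holonomy groups directly as sets of maps, for which the existence of $g'$ is enough.

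\begin{prop}\label{prop-onesided}
Let $(\fX,G',\Psi)$ be a Cantor action, and let $\Phi$ be a minimal action of a finitely generated group $G$ on $\fX$ with $\Phi(G) \subset [[\Psi]]$. Then $\Phi$ is a Cantor action. Every sufficiently small $\Psi$-adapted set $U$ is $\Phi$-adapted, has the same index for both actions, and satisfies $H_U \subset H'_U$. Moreover, $\delta(\Phi) \leq \delta(\Psi)$.
\end{prop}
\proof
As $\Psi$ is equicontinuous, $\fX$ has a compatible $\Psi$-invariant metric. Let $S$ be a finite symmetric generating set for $G$. For $s \in S$, cover $\fX$ by open sets on each of which $\Phi(s)$ agrees with an element of $\Psi(G')$. Let $\e > 0$ be a common Lebesgue number for these finitely many covers. We claim that for each $E \subset \fX$ of diameter less than $\e$, and each $g \in G$, there is $g' \in G'$ with
\begin{equation}\label{eq-agree}
\Phi(g)|E = \Psi(g')|E \ .
\end{equation}
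This is clear for the identity. If it holds for $g$, then $\Phi(g)E = \Psi(g')E$ has diameter less than $\e$. So each $\Phi(s)$ agrees on this set with some $\Psi(s')$, and $\Phi(sg)|E = \Psi(s'g')|E$. The claim follows by induction.

By \eqref{eq-agree}, each $\Phi(g)$ preserves all distances less than $\e$, so $\Phi$ is equicontinuous. Let $U$ be $\Psi$-adapted with diameter less than $\e$, and take $E = U$. Every $\Phi$-translate of $U$ is a $\Psi$-translate, so $U$ is $\Phi$-adapted. The $\Phi$-translates cover $\fX$ by minimality, so the two indices agree. If $g \in G_U$ then $g' \in G'_U$, and thus $H_U \subset H'_U$.

The same inclusion holds for the closures, and so $\cF_\Phi(U) \subset \cF_\Psi(U)$. Therefore the value of $\lambda(U)$ for $\Phi$ is at most its value for $\Psi$. Letting $U$ run through a $\Psi$-adapted neighborhood basis gives $\delta(\Phi) \leq \delta(\Psi)$.
\endproof

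Theorem~\ref{thm-main}(1) follows, after identifying $\fX$ with $\fX'$ by the orbit equivalence.

\subsection{Rigidity for Cantor actions}

\begin{proof}[Proof of Theorem~\ref{thm-rigidity}]
Let $h$ be a continuous orbit equivalence, which we may take to be the identity. Apply Proposition~\ref{prop-onesided} twice, exchanging the roles of the actions. A sufficiently small set $U$ is then adapted for $\Phi$ if and only if it is adapted for $\Psi$, in which case its two indices agree and $H_U = H'_U$.

For the converse, we extend a return equivalence along coset representatives, as in the free case \cite{CM2016}. Let $\varphi \colon U \to U'$ be a return equivalence between sets of index $n$. Omitting $\Phi$ and $\Psi$ from the notation, write
$$\fX = g_1U \sqcup \cdots \sqcup g_nU \ , \qquad \fX' = g'_1U' \sqcup \cdots \sqcup g'_nU' \ ,$$
and define a homeomorphism $h$ by $h = g'_i \, \varphi \, g_i^{-1}$ on $g_iU$. Given $g \in G$ and $i$, choose $j$ with $gg_iU = g_jU$. Then $g_j^{-1} g g_i \in G_U$, so $\varphi \, g_j^{-1} g g_i \, \varphi^{-1} = k|U'$ for some $k \in G'_{U'}$. It follows that $hgh^{-1} = g'_j \, k \, (g'_i)^{-1}$ on $g'_iU'$. Hence $hgh^{-1} \in [[\Psi]]$, and the other inclusion follows by symmetry.
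\end{proof}

Note that $K_\ell/K_k$ is the pointwise stabilizer of $U_\ell$ in $\whH_{U_k}$. So in the setting of Theorem~\ref{thm-rigidity}, an orbit equivalence induces, for large $k$, an isomorphism of the chains $\{K_\ell/K_k \mid \ell \geq k\}$ of the two actions, taken with respect to corresponding bases.

\subsection{Properties which are not preserved}

The first part of the next result shows that finite generation cannot be omitted from Theorem~\ref{thm-main}(1) or Theorem~\ref{thm-rigidity}. The second part applies to the wild actions of finite and flat type in \cite{HL2019}. It shows that finite type, flat type and dynamical wildness are not invariants of continuous orbit equivalence.

\begin{prop}\label{prop-sharp}
Let $(\fX,G',\Psi)$ be a Cantor action.
\begin{enumerate}
\item $\Psi$ is continuously orbit equivalent to a Cantor action of a countable group which has depth $\infty$.
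\item If $\Psi$ is wild and $G'$ is finitely generated, then $\Psi$ is continuously orbit equivalent to a Cantor action of a finitely generated group which is dynamically wild and not of finite type.
\end{enumerate}
\end{prop}
\proof
In both cases we choose a group $\Psi(G') \subset G \subset [[\Psi]]$, so that the identity map is a continuous orbit equivalence. Let $\Phi$ denote its action. For $U$ adapted to $\Psi$, let $R_U \subset [[\Psi]]$ be the group obtained by extending the elements of $H'_U$ by the identity outside $U$.

For (1), fix a $\Psi$-adapted neighborhood basis. Let $G$ consist of the elements of the countable group $[[\Psi]]$ which permute the translates of $U_\ell$ for every $\ell$. Then $\Phi$ is a Cantor action, and $G$ contains each $R_{U_\ell}$. So the groups $K(\fX \setminus U_\ell) \in \cK(\Phi)$, for $\ell \geq 1$, are non-trivial. They decrease and have trivial intersection. By Lemmas~\ref{lem-galois} and \ref{lem-heights}(2), $\delta(\Phi) = \infty$.

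For (2), take an adapted set $U \neq \fX$, and let $G$ be generated by $\Psi(G')$ and $R_U$. It is finitely generated, and $\Phi$ is a wild Cantor action by Proposition~\ref{prop-onesided} and Theorem~\ref{thm-main}(1). For a basepoint outside $U$ and large $\ell$, the group $K_\ell$ for $\Phi$ contains the closure of $R_U$. This closure is transitive on $U$, so it is infinite. If it were abelian, it would act freely on $U$, giving $\cF_\Psi(U) = \{U\}$, and $\Psi$ would be stable. Since $\Upsilon_c(\Phi)$ is abelian, it differs from $\Upsilon_s(\Phi)$.
\endproof

\begin{remark}
{\rm
The opening discussion of Section~6 in the arXiv version of \cite{HL2021} says that algebraic stability is also preserved. That assertion is not part of the theorems proved there, and the following example shows that it fails.

Let $\Lambda = \langle a, b \rangle$ be the integer Heisenberg group. It is dense in the product $P$ of the Heisenberg groups over $\mZ/p_i$, for distinct primes $p_1, p_2, \ldots$. The action of $\Lambda \times \mZ/2$ on $P \times \mZ/2$ by left translations has trivial discriminant, so it is algebraically stable. Write $(g,g')$ for left translation by $g$ on $P \times \{0\}$ and by $g'$ on $P \times \{1\}$. Adjoining $(1,b)$ to the group gives a continuously orbit equivalent Cantor action.

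For this action and $\ell \geq 1$, take $U_\ell = P_\ell \times \{0\}$, where $P_\ell$ is the product of the factors with $i > \ell$. The closure $N$ of $\langle b, [a,b] \rangle$ is abelian and normal in $P$, and each element of $\whG_\ell$ has the form $(g,g')$ with $g \in P_\ell$ and $g' \in gN$. Let $a_i, b_i \in P$ be the $i$-th components of $a, b$. Then $(1,b_i)$ is a limit of powers of $(1,b)$, so it lies in $\cD$. It centralizes $\whG_\ell$ if $i \leq \ell$, and it does not commute with $(a_i,a_i) \in \whG_\ell$ if $i > \ell$. So the chain $\{Z_\ell\}$ is not eventually constant.
}
\end{remark}

\section{Chain conditions and non-Hausdorff elements}\label{sec-hausdorff}

An element $g \in \fG$ is \emph{non-Hausdorff at} $x$ if it is not the identity on any neighborhood of $x$, while every neighborhood of $x$ contains a non-empty open set on which it is the identity \cite[Section~7]{HL2021}. Thus $g$ is non-Hausdorff at some point exactly when the interior of $\Fix(g)$ is not closed.

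By Lemmas~\ref{lem-galois} and \ref{lem-heights}(2), the following result implies both Theorem~\ref{thm-main}(3) and Theorem~\ref{thm-chain}. The difficulty is that a descending chain in $\cK(\Phi)$ may have trivial intersection. We conjugate its terms so that their intersection becomes large.

\begin{thm}\label{thm-nH}
The group $\fG$ contains a non-Hausdorff element if and only if $\cF(\fX)$ contains an infinite strictly ascending chain.
\end{thm}
\proof
Suppose that the interior $O$ of $\Fix(g)$ is not closed. Write $O$ as an increasing union of non-empty clopen sets $C_n$, and put $A_n = c_{\fX}(C_n) \in \cF(\fX)$. As $g \in K(C_n)$, the open set $A_n$ lies in $\Fix(g)$, so $C_n \subset A_n \subset O$. The increasing sequence of clopen sets $A_n$ has union $O$, and so it is not eventually constant.

Conversely, let $A_1 \subsetneq A_2 \subsetneq \cdots$ be a chain in $\cF(\fX)$. Its union $O$ is open and not compact. Choose $x \in \overline{O} \setminus O$ and an adapted neighborhood basis $\{U_i\}$ at $x$. We construct non-empty clopen sets $V_i$ and sets $B_i \in \cF(\fX)$ such that, for all $i, j \geq 1$,
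\begin{equation}\label{eq-recursion}
V_i \subset O \cap U_i \ , \qquad x \in B_i \ , \qquad U_i \not\subset B_i \ , \qquad V_j \subset B_i \ .
\end{equation}
Assume that the sets with index less than $i$ have been chosen. The set $U_i \cap B_1 \cap \cdots \cap B_{i-1}$ is an open neighborhood of $x$, so it meets $O$. Choose a non-empty clopen set $V_i$ in its intersection with $O$.

Let $N$ be the open subgroup of $\fG$ which preserves each of the sets $V_1, \ldots, V_i$ and $U_i$. The orbit $Nx$ is open, so there is $k \in N$ with $k^{-1}x \in O$. The compact set $V_1 \cup \cdots \cup V_i \cup \{k^{-1}x\}$ lies in $O$, and hence in some $A_n$. Put $B_i = kA_n$. Then $B_i$ contains $x$ and $V_1, \ldots, V_i$. It does not contain the point $kx \in U_i$, because $x \notin A_n$. This completes the construction.

Consider the compact group $L = K(\bigcup_j V_j)$. By \eqref{eq-recursion} it contains each $K(B_i)$. Since $\Fix(K(B_i)) = B_i$ does not contain $U_i$, we have $K(B_i) \not\subset K_i$. So the groups $L \cap K_i$ form an increasing sequence of proper closed subgroups of $L$. By Lemma~\ref{lem-baire}, there is $g \in L$ which lies in no $K_i$. For every $i$, this element is the identity on $V_i \subset U_i$ and is not the identity on $U_i$. It is therefore non-Hausdorff at $x$.
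\endproof

\section{Examples of every depth}\label{sec-forests}

In this section we prove Theorems~\ref{thm-main}(4) and \ref{thm-borel}. Direct products and iterated wreath products of finite groups were used to build wild actions by \'Alvarez L\'opez, Barral Lij\'o, Lukina and Nozawa \cite{ABLN2022}. We alternate these two operations transfinitely. The resulting groups are generalized wreath products over partially ordered sets, in the sense of \cite{BPRS1983}.

\subsection{Wreath products over forests}

A \emph{forest} is a countable partially ordered set $T$ in which the predecessors of each element form a finite chain. A subset is \emph{initial} if it contains the predecessors of its elements. Assign distinct primes $p_t$ to the elements $t \in T$, and put $X_T = \prod_{t \in T} \mZ/p_t$. Let $W_T$ be the group of all maps $g \colon X_T \to X_T$ of the form
\begin{equation}\label{eq-wreath}
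(gx)_t = x_t + f_t\big((x_s)_{s < t}\big) \ ,
\end{equation}
where the $f_t$ are arbitrary functions with values in $\mZ/p_t$. It is the inverse limit of the finite groups $W_J$, for $J \subset T$ finite and initial, and it is transitive on $X_T$. The cylinder $U_J = \{ x \mid x_t = 0 \text{ for } t \in J\}$ is adapted for each such $J$.

\begin{lemma}\label{lem-twogen}
There is a homomorphism $F_2 \to W_T$ with dense image.
\end{lemma}
\proof
We can exhaust $T$ by finite initial sets, starting from the empty set and adding one element at a time. So it suffices to lift a surjection $\pi \colon F_2 \to Q = W_J$ to a surjection onto $W_{J \cup \{t\}}$. Put $p = p_t$. We have $W_{J \cup \{t\}} = M \rtimes Q$, where $M$ is the module of $\mF_p$-valued functions on $\prod_{s<t} \mZ/p_s$. As $Q$ is transitive on this set, $M$ is a quotient of $\mF_p[Q]$. Also, $p$ does not divide $|Q|$.

Let $R = \ker \pi$. We use Gasch\"utz's description \cite{Gaschutz1954} of the relation module. The cellular chains of the Cayley graph of $Q$ give an exact sequence of $Q$-modules
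$$0 \to R/[R,R]R^p \to \mF_p[Q]^2 \to \mF_p[Q] \to \mF_p \to 0 \ ,$$
and so $R/[R,R]R^p \cong \mF_p[Q] \oplus \mF_p$ by Maschke's theorem. Hence there is a normal subgroup $R_0$ of $F_2$, contained in $R$, with $R/R_0 \cong M$ as a $Q$-module. The extension $F_2/R_0$ of $Q$ by $M$ splits, since the orders are coprime. It is thus isomorphic to $M \rtimes Q$ by a map which commutes with the projections to $Q$, and this gives the lift.
\endproof

For an infinite forest $T$ we thus obtain a Cantor action $(X_T, F_2, \Phi_T)$ with closure $W_T$.

\subsection{Computing the depth}

For any forest $T$, let $\cF_T$ be the family of non-empty clopen fixed sets of subsets of $W_T$. Define heights and $\lambda_T = \hgt(\emptyset)$ as in Section~\ref{sec-depth}. This also makes sense for finite $T$. For the empty forest, $X_T$ is a point and $\lambda_T = 1$.

Let $t_i$ be the minimal elements of a non-empty forest $T$. Put $p_i = p_{t_i}$ and $S_i = \{ s \in T \mid s > t_i\}$. Then
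$$X_T = \prod_i \big(\mZ/p_i \times X_{S_i}\big) \ , \qquad W_T = \prod_i \big( (W_{S_i})^{p_i} \rtimes \mZ/p_i \big) \ .$$

\begin{lemma}\label{lem-forest}
With this notation:
\begin{enumerate}
\item Each $A \in \cF_T$ has the form
\begin{equation}\label{eq-form}
A = \prod_i \ \bigsqcup_{a \in \mZ/p_i} \{a\} \times A_{i,a} \ , \qquad A_{i,a} \in \cF_{S_i} \cup \{\emptyset\} \ ,
\end{equation}
with $A_{i,a} = X_{S_i}$ for all but finitely many pairs $(i,a)$.
\item If no $S_i$ is empty, then every non-empty set of this form belongs to $\cF_T$.
\item If $\lambda_{S_i} < \omega^\alpha$ for all $i$, then $\lambda_T \leq \omega^\alpha$.
\end{enumerate}
\end{lemma}
\proof
The fixed set of $\Sigma \subset W_T$ is the product of the fixed sets of its projections $\Sigma_i$. If it is non-empty and clopen, then so is each factor, and all but finitely many factors are the whole space. Each element of $\Sigma_i$ then has a fixed point, so it lies in the base group $(W_{S_i})^{p_i}$. Taking $A_{i,a}$ to be the fixed set of the $a$-th projection of $\Sigma_i$ proves (1).

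For (2), the set \eqref{eq-form} is the fixed set of the product of the pointwise stabilizers of the sets $A_{i,a}$ in $W_{S_i}$. When $A_{i,a}$ is empty, this uses that $W_{S_i}$ has no fixed point.

For (3), let $r(A)$ be the natural (Hessenberg) sum of the ordinals $\hgt(A_{i,a}) \leq \lambda_{S_i}$, of which finitely many are non-zero. The natural sum is strictly increasing in each argument, and the ordinals less than $\omega^\alpha$ are closed under it. An inclusion between non-empty sets of the form \eqref{eq-form} holds entry by entry. So $A \subsetneq B$ implies $r(B) < r(A) < \omega^\alpha$. Thus $\cF_T$ has no infinite ascending chain, and by induction $\hgt(A) \leq r(A) < \omega^\alpha$ for all $A \in \cF_T$.
\endproof

\begin{prop}\label{prop-branch}
An infinite forest $T$ contains an infinite chain if and only if $\delta(\Phi_T) = \infty$.
\end{prop}
\proof
Let $s_1 < s_2 < \cdots$ be a chain in $T$, and put $C_n = \{ x \mid x_{s_1} = \cdots = x_{s_n} = 0\}$. In \eqref{eq-wreath}, take $f_{s_{n+1}}$ to be the indicator function of $C_n$, and all other $f_t$ to be zero. The resulting element has fixed set $X_T \setminus C_n$. These sets strictly increase with $n$, so $\delta(\Phi_T) = \infty$ by Lemma~\ref{lem-heights}(2).

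Conversely, let $\lambda_T = \infty$. Countably many countable ordinals have a strict upper bound of the form $\omega^\alpha$. So Lemma~\ref{lem-forest}(3) gives a minimal element $t_i$ with $\lambda_{S_i} = \infty$. Repeating the argument in $S_i$, and so on, yields an infinite chain.
\endproof

\begin{proof}[Proof of Theorem~\ref{thm-main}(4)]
The value $\infty$ is attained by Proposition~\ref{prop-branch}. For each countable ordinal $\alpha$ we construct an infinite forest $T_\alpha$ such that, for any assignment of distinct primes, $\lambda_{T_\alpha} = \omega^\alpha$ and $\delta(\Phi_{T_\alpha}) = \alpha$.

Let $T_0$ be an infinite antichain. Then $W_{T_0}$ acts freely by translations, so $\lambda_{T_0} = 1$ and the depth is $0$.

For $\alpha > 0$, choose a non-decreasing sequence $\alpha_n < \alpha$ with $\sup_n (\alpha_n + 1) = \alpha$. Let $T = T_\alpha$ have minimal elements $t_1, t_2, \ldots$, with $S_n$ a copy of $T_{\alpha_n}$. Write $\delta = \delta(\Phi_T)$. By induction and Lemma~\ref{lem-forest}(3), $\delta \neq \infty$ and
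\begin{equation}\label{eq-upper}
\omega^\delta \leq \lambda_T \leq \omega^\alpha \ .
\end{equation}
By Proposition~\ref{prop-power}, there is a finite initial set $J$ such that $U = U_J$ satisfies $\lambda(U) = \omega^\delta$. Take any $n$ with $t_n \notin J$, so that $J$ is also disjoint from $S_n$. For $B \in \cF_{S_n} \cup \{\emptyset\}$, let $A^B$ be the set \eqref{eq-form} with $A_{n,0} = B$ and all other entries the whole space. It is non-empty since $p_n \geq 2$, so it lies in $\cF_T$.

The sets $U$ and $A^B$ are defined by conditions on disjoint sets of coordinates. So $B \mapsto U \cap A^B$ is a strictly increasing map from $\cF_{S_n} \cup \{\emptyset\}$ into $\cF(U)$, and
$$\omega^\delta = \lambda(U) > \hgt_U(U \cap A^{\emptyset}) \geq \lambda_{S_n} = \omega^{\alpha_n} \ .$$
Thus $\delta \geq \alpha_n + 1$ for all large $n$, and so $\delta \geq \alpha$. By \eqref{eq-upper}, $\delta = \alpha$ and $\lambda_T = \omega^\alpha$.
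\end{proof}

\subsection{The set of non-Hausdorff actions}

\begin{proof}[Proof of Theorem~\ref{thm-borel}]
Let $\mT$ be the forest of non-empty finite sequences of natural numbers, ordered by extension. Let $\cT \subset \{0,1\}^{\mT}$ be the closed set of initial subsets which contain all sequences of length one. The set of trees on the natural numbers which have an infinite branch is complete analytic, and hence is not Borel \cite[Theorem~27.1]{Kechris1995}. Deleting the root and adding all sequences of length one is a continuous operation, which does not affect the existence of an infinite branch. So the set of $T \in \cT$ which contain an infinite chain is not Borel.

Enumerate $\mT$ so that each element comes after its predecessors, and fix an action $\Phi_{\mT}$. For $T \in \cT$, let $J_\ell(T)$ be the initial set formed by the first $\ell$ elements of $T$, and let $G_\ell(T) \subset F_2$ be the stabilizer of the cylinder $U_{J_\ell(T)} \subset X_{\mT}$. Each $J_\ell(T)$ is locally constant in $T$, so $T \mapsto \{G_\ell(T)\}$ is a continuous map to the space of group chains.

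The action defined by $\{G_\ell(T)\}$ is the factor $X_T$ of $X_{\mT}$, and its closure is $W_T$. By Proposition~\ref{prop-branch} and Theorem~\ref{thm-main}(3), this closure has a non-Hausdorff element exactly when $T$ contains an infinite chain. So the set in the theorem has a non-Borel preimage under a continuous map.
\end{proof}

\section{Examples of flat type}\label{sec-flat}

In this section we prove Theorem~\ref{thm-flat}. The condition is necessary, because for a wild action of flat type the closed groups $K_\ell$ lie in $\Upsilon_c(\Phi)$, which is central in $\cD$, and they take infinitely many values. Sufficiency follows from a more precise statement.

\begin{thm}\label{thm-realize}
Let $D$ be a second countable profinite group, and let $\{1\} = E_0 \subset E_1 \subset \cdots$ be closed central subgroups of $D$. There is a Cantor action of $F_3$ with discriminant group $D$, and an adapted neighborhood basis for which $K_\ell = Z_\ell = E_\ell$ for all $\ell \geq 0$.
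\end{thm}

We first embed $D$ in a finitely generated profinite group. Products of special linear groups were used for this purpose by Lubotzky \cite{Lubotzky1993}, and then to prescribe the discriminant groups of stable actions by Dyer, Hurder and Lukina \cite{DHL2017}. Here we need the center to remain central.

\begin{lemma}\label{lem-embed}
The group $D$ embeds as a closed subgroup of a topologically $2$-generated profinite group $L$, in such a way that the center of $D$ is central in $L$.
\end{lemma}
\proof
For each finite continuous quotient of $D$, take its irreducible representations over a finite splitting field whose characteristic does not divide its order. This gives a sequence of continuous representations $\rho_j$ of $D$, over finite fields $\mF_{q_j}$, which separate points. By Schur's lemma they send central elements to scalars.

Replace $\rho_j$ by the direct sum of $m_j$ copies of itself, where $m_j$ is a large multiple of $q_j - 1$. We may then assume that $\rho_j$ takes values in ${\rm SL}(n_j,q_j)$ with $n_j \geq 3$, and that the simple groups ${\rm PSL}(n_j,q_j)$ have distinct orders. The product of the $\rho_j$ embeds $D$ in $L = \prod_j {\rm SL}(n_j,q_j)$, and sends the center of $D$ into the center $Z(L)$.

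Each ${\rm PSL}(n_j,q_j)$ is generated by two elements \cite{Steinberg1962}. These simple groups are pairwise non-isomorphic, so their product $L/Z(L)$ is topologically $2$-generated. Let $L'$ be the closed subgroup generated by lifts of two generators. Then $L = L' Z(L)$, so $L'$ contains all commutators in $L$. As each factor of $L$ is perfect, $L' = L$.
\endproof

\begin{proof}[Proof of Theorem~\ref{thm-realize}]
Take $D \subset L$ as in Lemma~\ref{lem-embed}, so that each $E_j$ is central in $L$. Choose distinct primes $p_0, p_1, \ldots$, and put
$$P_j = (L/E_j)^{p_j} \rtimes \langle \sigma_j \rangle \ ,$$
where $\sigma_j$ has order $p_j$ and permutes the factors cyclically. Define $\iota \colon L \to \prod_{j \geq 0} P_j$ by $\iota(y)_j = (yE_j, 1, \ldots, 1)$. This map is injective, since $E_0$ is trivial.

Let $\fG$ be the closed subgroup generated by $\iota(L)$ and $\sigma = (\sigma_j)_{j \geq 0}$. It is topologically $3$-generated. As the primes are distinct, each single $\sigma_j$ is a limit of powers of $\sigma$, and so lies in $\fG$. Put $\cD = \iota(D)$ and $\fX = \fG/\cD$.

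Choose open normal subgroups $L_0 \supset L_1 \supset \cdots$ of $L$ with trivial intersection, and set
$$N_\ell = \{ g \in \fG \mid g_j \in (L_\ell E_j/E_j)^{p_j} \text{ for all } j < \ell \} \ , \quad \whG_\ell = N_\ell \, \cD \ , \quad U_\ell = \whG_\ell/\cD \ .$$
The $N_\ell$ are decreasing open normal subgroups with trivial intersection, and $N_0 = \fG$. For $j < \ell$, the $j$-th component of any element of $\whG_\ell$ lies in the base group $(L/E_j)^{p_j}$. In particular, $\sigma_\ell \in \whG_\ell \setminus \whG_{\ell+1}$. Hence $\fX$ is a Cantor space, and $\{U_\ell\}$ is an adapted neighborhood basis at the identity coset.

Let $y \in E_\ell$. The component $\iota(y)_j$ is trivial for $j \geq \ell$, and is central in the base group for $j < \ell$. So $\iota(y)$ centralizes $\whG_\ell$, and therefore fixes $U_\ell$ pointwise.

Conversely, an element which fixes $U_\ell$ pointwise fixes the cosets $\cD$ and $\sigma_\ell \cD$. It thus has the form $\iota(y)$ with $y \in D$ and $\sigma_\ell^{-1} \iota(y) \sigma_\ell \in \cD$. The $\ell$-th component of this conjugate has the entry $yE_\ell$ in a position other than the first, where the elements of $\cD$ have trivial entries. So $y \in E_\ell$.

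The case $\ell = 0$ shows that $\fG$ acts faithfully on $\fX$. So $\fG$ is the closure of the Cantor action defined by a homomorphism $F_3 \to \fG$ with dense image, and for this action $K_\ell = Z_\ell = \iota(E_\ell)$.
\end{proof}

For example, the torsion-free group $\prod_p \mZ_p$ is the discriminant group of a wild action of flat type, while the group $\mZ_p$ of $p$-adic integers is not.

\end{document}
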